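\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lcw}{\lambda_{\rm CW}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\leg}[1]{\left(\frac{#1}{K}\right)}
\newcommand{\pr}[1]{\noindent{\em Proof of #1.} }

\title{A Short Proof of $p$-Adic Convergence of the Ohtsuki Series
for Seifert Manifolds and Surgeries on Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L.~Rozansky proved that the Ohtsuki series of a Seifert rational homology
sphere, divided by a Casson--Walker factor, has coefficients in $\Z[1/|H_1|]$,
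and that the series converges $p$-adically to the $SO(3)$
Witten--Reshetikhin--Turaev invariant. We give a short proof which starts from
the definition of that invariant. A reflection of the summation variables
removes the pole from the surgery formula, and finite differences turn the
remaining Gauss sum into a power series. Primes dividing the Seifert invariants
need no separate treatment. The same proof covers all rational homology spheres
obtained by surgery on a knot in $S^3$.
\end{abstract}

\section{Introduction}
\label{s1}

Let $M$ be an oriented rational homology sphere (RHS), let $H=|H_1(M,\Z)|$, and
let $K$ be an odd prime not dividing $H$. The $SO(3)$
Witten--Reshetikhin--Turaev invariant $Z'(M;K)$ of R.~Kirby and
P.~Melvin~\cite{KM} lies in $\Z[\zeta]$, $\zeta=e^{2\pi i/K}$, by a theorem of
H.~Murakami~\cite{Mu1,Mu2}. This paper concerns its expansion in powers of
$\zeta-1$. Using the Legendre symbol, we normalize it as
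\[
W(M;K)=\leg{H} H\,Z'(M;K).
\]

We first fix the notation for $K$-adic limits. Let $t=1+h$ be a formal variable
and let $R=\Z[1/d]$ for a nonzero integer $d$. If $r\in R$, then
$\binom rn\in R$, since for each prime $\ell\nmid d$ this number is an
$\ell$-adic limit of ordinary binomial coefficients. Hence
\begin{equation}
t^r=\sum_{n\ge0}\binom rn h^n\in R[[h]]\qquad(r\in R).
\label{binom}
\end{equation}
If $K\nmid d$, then $R$ is contained in the ring $\Z_K$ of $K$-adic integers.
Since $(\zeta-1)^{K-1}$ is $K$ times a unit, a series in $R[[t-1,z-1,\dots]]$
converges in $\Z_K[\zeta]$ when $t,z,\dots$ are set equal to $K$-th roots of
unity. This evaluation is a ring homomorphism.

{\em Exponents of $\zeta$ are always read modulo $K$}; for instance,
$\zeta^{1/2}=\zeta^{(K+1)/2}$. With this convention the series $z^r$ takes the
value $\zeta^{rx}$ at $z=\zeta^x$. Indeed, this is so for positive integers $r$,
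and both sides are $K$-adically continuous in $r$.

\begin{theorem}[Ohtsuki~\cite{Oh1,Oh2}]
\label{tOh}
There are rational numbers $\lambda_n(M)$ such that, for each $n\ge0$ and all
sufficiently large primes $K$,
\begin{equation}
W(M;K)\equiv\sum_{i=0}^n\lambda_i(M)(\zeta-1)^i \pmod{(\zeta-1)^{n+1}}.
\label{oht}
\end{equation}
\end{theorem}
These congruences determine the $\lambda_n(M)$ one after another, because a
rational number divisible by all large primes is zero. We use them only as the
definition of $\lambda_n(M)$. The first two coefficients were found by
Murakami~\cite{Mu2}:
\begin{equation}
\lambda_0(M)=1,\qquad \lambda_1(M)=3\lcw(M),
\label{mur}
\end{equation}
where $\lcw$ is the Casson--Walker invariant in the normalization of~\cite{W}.

R.~Lawrence proposed that the whole series recovers $W(M;K)$ exactly.

\begin{conjecture}[Lawrence~\cite{La}]
\label{cL}
The numbers $\lambda_n(M)$ lie in $\Z[\frac1{2H}]$, and in $\Z$ if $H=1$. For
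every odd prime $K\nmid H$, the series $\sum_n\lambda_n(M)(\zeta-1)^n$ converges
$K$-adically to $W(M;K)$.
\end{conjecture}

L.~Rozansky refined this by accounting for the denominator $2$. Define
$\tilde\lambda_n(M)$ by
\[
\sum_{n\ge0}\lambda_n(M)h^n=t^{3\lcw(M)}\sum_{n\ge0}\tilde\lambda_n(M)h^n .
\]

\begin{conjecture}[Rozansky~\cite{R1}]
\label{cR}
The numbers $\tilde\lambda_n(M)$ lie in $\Z[1/H]$, and for every odd prime
$K\nmid H$,
\begin{equation}
W(M;K)=\zeta^{3\lcw(M)}\sum_{n\ge0}\tilde\lambda_n(M)(\zeta-1)^n
\quad\text{in }\Z_K[\zeta].
\label{conv}
\end{equation}
\end{conjecture}
This implies Conjecture~\ref{cL}, since $6H\lcw(M)$ is always an integer and
$\lcw(M)$ is an integer when $H=1$~\cite{W}. Our aim is a simpler proof of the
following result.

\begin{theorem}
\label{main}
Conjecture~\ref{cR} holds for
\begin{itemize}
\item[(a)] every Seifert RHS $X(p_1/q_1,\dots,p_N/q_N)$;
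\item[(b)] every RHS obtained by rational surgery on a knot in $S^3$.
\end{itemize}
\end{theorem}

The theorem is Rozansky's~\cite{R1}. He obtained (a) by expanding a closed
formula for $Z'$ and a stationary phase integral into two matching triple
series, the calculation being written out for $K$ prime to all $p_j$ and $q_j$.
He derived (b) from a conjecture on the colored Jones polynomial, which he then
proved in~\cite{R2}. Lawrence and Rozansky~\cite{LR} obtained convergence for
Seifert homology spheres at odd prime powers $K$ as part of an analytic study of
the invariant. Conjecture~\ref{cL} is now known for every RHS. The proof
in~\cite{R3} rests on a structure theorem for the invariants of knots in an
arbitrary RHS. The proofs of K.~Habiro~\cite{Ha2} (for $H=1$) and
T.~Le~\cite{Le} rest on Habiro's integrality theorem for the cyclotomic
expansion of the colored Jones polynomial of links, and the second also uses an
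identity of Andrews. A.~Beliakova and Le~\cite{BL} applied that method to
Seifert manifolds.

Our proof of (a) uses none of these results. It also needs no rational surgery
formula, no Dedekind sums and no stationary phase integral. We leave the Gauss
sum over all components of the surgery link unevaluated and remove its pole by a
change of variables. This gives the Ohtsuki series as a power $t^c$ times a
series with the required denominators. The exponent $c$ never has to be
computed, because~(\ref{mur}) tells us all we need to know about it. That is our
only use of~(\ref{mur}): convergence and the inclusion
$\lambda_n\in\Z[\frac1{2H}]$ do not depend on it.

Several ingredients are borrowed. Lemma~\ref{l1} is the $SO(3)$ form of the
usual plumbing formula (cf.~\cite[Appendix~A]{GPPV}). Evaluating a Gauss sum
monomial by monomial, as in Lemma~\ref{l3}, is the method
of~\cite[Section~3]{R1} and~\cite{R3}, called the Laplace transform
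in~\cite{BBL}. That the exceptional fibers cancel the pole can be seen in the
one-variable formulas of~\cite{R1}, and Y.~Murakami~\cite{MuY} proves a related
holomorphy statement for plumbings. Renumbering the fibers to get rid of
unwanted denominators is also an idea from~\cite{R1}.

We prove (a) in Section~\ref{s2} and (b) in Section~\ref{s3}. Section~\ref{s4}
tests the formulas on an example, and Section~\ref{s5} comments on the scope of
the argument.

\section{Seifert Rational Homology Spheres}
\label{s2}

The manifold $X=X(p_1/q_1,\dots,p_N/q_N)$, $N\ge1$, is the result of surgery on
a $0$-framed unknot and $N$ of its meridians, whose framings are the reduced
fractions $p_j/q_j$. The order of its first homology is
\begin{equation}
H=\Big|\sum_{j=1}^N q_j\prod_{i\ne j}p_i\Big|.
\label{H}
\end{equation}
Expanding $p_j/q_j$ in a continued fraction, we replace the $j$-th meridian by a
Hopf chain of integrally framed unknots. Its linking matrix $B_j$ has
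$\det B_j=\pm p_j$. We obtain a star-shaped link $\cL$ with $m$ components, in
which neighbors have linking number $1$. Its linking matrix $B$ has
$|\det B|=H$. Let $\sigma_\pm$ be the numbers of positive and negative
eigenvalues of $B$. We number the components $0,\dots,m-1$ so that $0$ is the
center and $j$, for $1\le j\le N$, is the free end of the $j$-th chain.

Put $\{x\}=\zeta^{x/2}-\zeta^{-x/2}$ and $[x]=\{x\}/\{1\}$. By definition
(see~\cite{KM}, or~\cite[Section~1]{BL} for this form),
\begin{equation}
Z'(X;K)=\frac{F_\cL}{F_+^{\sigma_+}F_-^{\sigma_-}},\qquad
F_\cL=\sum_{x\in(\Z/K)^m}J_x(\cL)\prod_v[x_v].
\label{def}
\end{equation}
Here each color $x_v$ is represented by an odd number between $0$ and $2K$,
$J_x$ is the colored Jones polynomial at $\zeta$, and $F_\pm$ is the same sum
for the unknot with framing $\pm1$. Three standard rules give $J_x(\cL)$. A
$0$-framed unknot of color $x$ has the value $[x]$. Adding a $0$-framed meridian
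of color $y$ to a component of color $x$ multiplies the value by $[xy]/[x]$. A
framing $b$ on a component of color $x$ multiplies it by $\zeta^{b(x^2-1)/4}$.

For any symmetric integer matrix $B$ that is invertible modulo $K$, let
$G_B=\sum_x\zeta^{x\cdot Bx/4}$. The shift $x\mapsto x-2B^{-1}\nu$ gives
\begin{equation}
\sum_x\zeta^{x\cdot Bx/4+\nu\cdot x}=G_B\,\zeta^{-\nu\cdot B^{-1}\nu}.
\label{square}
\end{equation}

\begin{lemma}
\label{l1}
Let $a=(3\sigma_+-3\sigma_--\tr B+2)/4$. For every odd prime $K\nmid H$,
\begin{equation}
W(X;K)=(-1)^{\sigma_+}H\,\frac{\zeta^a}{\zeta-1}\,\frac{S}{G_B},
\qquad
S=\sum_{x:\,x_0\ne0}\zeta^{x\cdot Bx/4+x_0/2}\,\{x_1\}
\prod_{j=2}^N\frac{\{x_j\}}{\{x_0\}}.
\label{S}
\end{equation}
\end{lemma}

\pr{Lemma~\ref{l1}}
The terms of $F_\cL$ with $x_0=0$ vanish because of the factor $[x_0]$. For the
other terms the three rules give
\[
F_\cL=\frac{\zeta^{-\tr B/4}}{\{1\}^{m+1}}\sum_{x:\,x_0\ne0}
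\zeta^{\sum_vB_{vv}x_v^2/4}\,\{x_0\}^{2-N}\prod_{j=1}^N\{x_j\}
\prod_{(v,v')}\{x_vx_{v'}\},
\]
where $(v,v')$ runs over the $m-1$ pairs of neighbors, $v'$ being the farther
from the center. Change the signs of all colors from $v'$ to the free end $j$ of
its chain. This negates $x_vx_{v'}$ and $\{x_j\}$ and preserves the other
products of neighbors. The two terms of $\{x_vx_{v'}\}$ therefore contribute
equally, and we may replace these factors one by one with
$2\zeta^{x_vx_{v'}/2}$. In the same way, the substitution $x\mapsto-x$ lets us
replace one factor $\{x_0\}$ with $2\zeta^{x_0/2}$. Thus
\[
F_\cL=2^m\zeta^{-\tr B/4}\{1\}^{-m-1}S.
\]
By~(\ref{square}),
\[
F_\pm=\zeta^{\mp1/4}\{1\}^{-2}\sum_x\zeta^{\pm x^2/4}(\zeta^x-2+\zeta^{-x})
=\mp2\,\zeta^{\mp3/4}\{1\}^{-1}G_{\pm1}.
\]
Finally, diagonalize $B$ modulo $K$. The classical relation
$G_b=\leg bG_1\ne0$ and the equality $\det B=(-1)^{\sigma_-}H$ give
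$G_B=\leg HG_1^{\sigma_+}G_{-1}^{\sigma_-}$. Substituting all this
in~(\ref{def}) proves the lemma. $\Box$

The next lemma removes the denominators from $S$. Define $u\in\Z^m$ by
$u\cdot x=Nx_0-x_1-\dots-x_N$.

\begin{lemma}
\label{l2}
Suppose $p_2\cdots p_N\ne0$. There are numbers $r_j\in\Z[1/p_j]$ such that, for
every prime $K\nmid2Hp_2\cdots p_N$,
\begin{equation}
S=\sum_{x\in(\Z/K)^m}\zeta^{x\cdot Bx/4+u\cdot x/2}f(\zeta^{x_0},\zeta^{x_1}),
\qquad
f=(z_1-1)\prod_{j=2}^N\frac{z_0^{r_j}-1}{z_0-1}.
\label{f}
\end{equation}
\end{lemma}
By~(\ref{binom}), $f$ is a power series in $z_0-1$ and $z_1-1$ over
$\Z[1/(p_2\cdots p_N)]$. Its constant term is zero.

\pr{Lemma~\ref{l2}}
Fix $j\ge2$. Let $y$ be the vector of colors of the $j$-th chain, and let $e$ be
the basis vector of the component next to the center. The part of $x\cdot Bx$
that involves $y$ is $y\cdot B_jy+2x_0\,e\cdot y$. It is preserved by the
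reflection in its critical point,
\[
y\mapsto-y-2x_0B_j^{-1}e .
\]
This reflection sends $x_j$ to $-x_j+2r_jx_0$, where $-r_j$ is an entry of
$B_j^{-1}$ and so lies in $\Z[1/p_j]$. Apply it to the first term of
$\{x_j\}=\zeta^{x_j/2}-\zeta^{-x_j/2}$. We see that $S$ is unchanged by the
replacement
\[
\frac{\{x_j\}}{\{x_0\}}\ \longrightarrow\
\zeta^{(x_0-x_j)/2}\,\frac{\zeta^{r_jx_0}-1}{\zeta^{x_0}-1}.
\]
Doing this for $j=2,\dots,N$ gives the part of the sum~(\ref{f}) with $x_0\ne0$.
The terms with $x_0=0$ add up to zero, because they depend on the colors $y$ of
the first chain only through the odd function $\zeta^{y\cdot B_1y/4}\{x_1\}$.
$\Box$

It remains to see that a sum such as~(\ref{f}) is the value of a power series
which does not depend on $K$.

\begin{lemma}
\label{l3}
Let $R=\Z[1/d]$, where $H$ divides $d$. For every
$f\in R[[t-1,z_0-1,\dots,z_{m-1}-1]]$ there is a series $\hat f\in R[[h]]$ with
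the same constant term such that, for every prime $K\nmid2d$,
\begin{equation}
\sum_x\zeta^{x\cdot Bx/4+u\cdot x/2}f(\zeta,\zeta^{x_0},\dots,\zeta^{x_{m-1}})
=G_B\,\zeta^{-u\cdot B^{-1}u/4}\,\hat f\big|_{t=\zeta}.
\label{hat}
\end{equation}
\end{lemma}

\pr{Lemma~\ref{l3}}
We use multi-indices. For a monomial $f=z^k$, equation~(\ref{square}) with
$\nu=k+u/2$ gives~(\ref{hat}) with
\[
\hat f=t^{\phi(k)},\qquad \phi(k)=-k\cdot B^{-1}(k+u)\in R .
\]
By linearity, (\ref{hat}) holds for $f=(z-1)^\mu$ with $\hat f$ equal to
\[
g_\mu=\Delta^\mu\,t^{\phi(k)}\big|_{k=0}\in R[[h]],
\]
where $\Delta^\mu$ is the iterated forward difference in $k$. The coefficient of
$h^n$ in $t^{\phi(k)}$ is $\binom{\phi(k)}n$. This is a polynomial in $k$ of
degree at most $2n$, so $\Delta^\mu$ kills it when $|\mu|>2n$. Hence $g_\mu$ is
divisible by $h^{\lceil|\mu|/2\rceil}$, and $g_0=1$.

Now write $f=\sum_\mu f_\mu\,(z-1)^\mu$ with $f_\mu\in R[[h]]$. The series
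$\hat f=\sum_\mu f_\mu g_\mu$ converges in $R[[h]]$ and has the same constant
term as $f$. It satisfies~(\ref{hat}), because the finite sum over $x$ commutes
with the $K$-adically convergent sum over $\mu$. $\Box$

\pr{Theorem~\ref{main}(a)}
Let $\ell$ be any prime not dividing $H$; we allow $\ell=2$. By~(\ref{H}),
$\ell$ divides at most one of the $p_j$. Renumber the fibers so that $\ell$ does
not divide $d=Hp_2\cdots p_N$, and put $R=\Z[1/d]$. The series $f$ of~(\ref{f})
has constant term zero, so
\[
\Phi=(-1)^{\sigma_+}H\hat f/h\ \in\ R[[h]].
\]
With $c=a-u\cdot B^{-1}u/4\in R[\frac12]$, the three lemmas give
\begin{equation}
W(X;K)=(t^c\Phi)\big|_{t=\zeta}\qquad\text{for every prime }K\nmid2d.
\label{key}
\end{equation}
In particular the coefficients of $t^c\Phi$ satisfy~(\ref{oht}), and therefore
$t^c\Phi=\sum_n\lambda_n(X)h^n$.

By~(\ref{mur}) we have $\Phi=1+bh+\cdots$ with $c+b=3\lcw(X)$. Since $b$ is a
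coefficient of $\Phi$, it lies in $R$. Hence
\[
\sum_{n\ge0}\tilde\lambda_n(X)h^n=t^{-b}\Phi\in R[[h]],
\]
and $\ell$ divides the denominator of no $\tilde\lambda_n(X)$. This holds for
every prime $\ell\nmid H$, so $\tilde\lambda_n(X)\in\Z[1/H]$. If $\ell$ is odd,
we may take $K=\ell$ in~(\ref{key}), and this is~(\ref{conv}). $\Box$

\section{Surgery on a Knot}
\label{s3}

Let $V_\alpha(\cK;t)$ be the colored Jones polynomial of a $0$-framed knot
$\cK\subset S^3$ in the $\alpha$-dimensional representation, normalized to be
$1$ for the unknot. We need two of its properties. The first is the symmetry
principle of~\cite[Section~4]{KM}, on which the definition of $Z'$ is based:
\begin{equation}
V_{K-\alpha}(\cK;\zeta)=V_\alpha(\cK;\zeta)\qquad(0<\alpha<K).
\label{sym}
\end{equation}
The second is the following integrality statement.

\begin{lemma}
\label{l4}
There is a series $V\in\Z[[t-1,z-1]]$ such that $V_\alpha(\cK;t)=V(t,t^\alpha)$
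for all $\alpha\ge1$.
\end{lemma}

This is the part we need of the conjecture assumed in~\cite{R1} and proved
in~\cite{R2}; see also~\cite{Ha1}. To keep (b) self-contained we include a
proof. It is the known convergence argument for the state sum (cf.~\cite{Wi}).

\pr{Lemma~\ref{l4}}
In this proof $\{n\}$ and $[n]$ are formed with $t$ in place of $\zeta$. Put
$w=t^{1-\alpha}$. The $\alpha$-dimensional module of quantum $sl_2$ has a basis
$e_0,\dots,e_{\alpha-1}$ with
\[
\mathsf He_i=(\alpha-1-2i)e_i,\qquad
\mathsf Ee_i=t^{(1-i)/2}[i]\,e_{i-1},\qquad
\{1\}\mathsf Fe_i=w^{-1/2}(1-wt^i)\,e_{i+1}.
\]
The $R$-matrix and its inverse are $t^{\mathsf H\otimes\mathsf H/4}\Theta_+$ and
$\Theta_-t^{-\mathsf H\otimes\mathsf H/4}$, where
\[
\Theta_\pm=\sum_{n\ge0}(\pm1)^nt^{\pm n(n-1)/4}\frac{\{1\}^n}{[n]!}\,
\mathsf E^n\otimes\mathsf F^n .
\]
Multiply them by the framing corrections $t^{\mp(\alpha^2-1)/4}$. The
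coefficient of $e_{i-n}\otimes e_{j+n}$ in the image of $e_i\otimes e_j$ is then
\begin{equation}
\binom in_{\!t}\ \prod_{l=j}^{j+n-1}(1-wt^l)\times
\begin{cases}
w^{(i+j-n+1)/2}\,t^{(i-n)j},\\[2pt]
(-1)^nw^{-(i+j+n+1)/2}\,t^{-ij-n(i-n)-n(n-1)/2},
\end{cases}
\label{R}
\end{equation}
respectively, where $\binom in_t\in\Z[t]$ is the Gaussian binomial coefficient.

Present $\cK$ as the closure of a braid on $s$ strands, and leave the first
strand open. A {\em state} labels the edges of this diagram by nonnegative
integers, so that both open ends carry $0$ and at each crossing the labels of
the two strands change from $i,j$ to $i-n,j+n$ as in~(\ref{R}). Its weight is
the product of the coefficients~(\ref{R}) and of a factor
$t^{\mathsf H/2}=w^{-1/2}t^{-i}$ for each of the $s-1$ closing arcs, $i$ being
the label of the arc. By definition, $V_\alpha(\cK;t)$ is the sum of the weights
of the states whose labels are all less than $\alpha$. This restriction can be
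dropped. Indeed, follow the knot to the first crossing where its label rises
from $j<\alpha$ to $j+n\ge\alpha$; there~(\ref{R}) contains the factor
$1-wt^{\alpha-1}=0$.

Now regard $w$ as an independent variable. Only integer powers of $w$ occur in
the weight of a state. To see this, consider $\sum_k k\,i_k$, where $i_k$ is the
label in the $k$-th position at a given height of the braid. At a crossing this
sum changes by $i+j+n$ modulo $2$, and it is the same at the top and at the
bottom. So the numbers $i+j+n$ have an even total. The number of crossings plus
$s-1$ is also even, since the permutation of the braid is an $s$-cycle.

Each weight therefore lies in $\Z[t^{\pm1},w^{\pm1}]$. By~(\ref{R}) it belongs
to the $(\sum n)$-th power of the ideal $(t-1,w-1)$, where $\sum n$ is taken
over all crossings. Since $\cK$ has one component, a state is determined by its
numbers $n$, so only finitely many states have a given $\sum n$. The sum of all
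weights thus converges in $\Z[[t-1,w-1]]$. Putting $w=t/z$ gives $V$. $\Box$

\pr{Theorem~\ref{main}(b)}
Surgery with coefficient $p/q$ on $\cK$ is the same as surgery on the $0$-framed
knot $\cK$ together with a meridian framed by $-q/p$. This is the link of
Section~\ref{s2} for $N=1$, with $\cK$ in place of the central unknot. By
Lemma~\ref{l4}, the only change in~(\ref{def}) is an extra factor
$V(\zeta,\zeta^{x_0})$. By~(\ref{sym}) this factor is even in $x_0$, so it is
preserved by every substitution in the proofs of Lemmas~\ref{l1} and~\ref{l2}.
These lemmas therefore hold with the factor inserted in $S$ and with
\[
f=(z_1-1)\,V(t,z_0).
\]
This series has integer coefficients and constant term zero. The proof of
part~(a) now applies with $d=H=|p|$. $\Box$

\section{A Numerical Example}
\label{s4}

As a check on signs and normalizations, take $X=X(2,-3,-7)$, which is also the
result of $+1$ surgery on the figure-eight knot. Here $m=4$, $H=1$,
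$\sigma_+=1$, $a=1$ and $B^{-1}u=(-127,63,-42,-18)$, so $c=97$. The series to be
transformed is
\[
f=(z_1-1)\,\frac{(z_0^{1/3}-1)(z_0^{1/7}-1)}{(z_0-1)^2},
\]
and Lemma~\ref{l3} replaces $z_0^{k_0}z_1^{k_1}$ by $t^{\phi}$, where
\[
\phi=42k_0^2-42k_0k_1+10k_1^2+127k_0-63k_1 .
\]
The result is $-t^{97}\hat f/h=1-6h+69h^2+\cdots$. This agrees with the values
\[
\lambda_0,\dots,\lambda_5=1,\ -6,\ 69,\ -1064,\ 20770,\ -492052
\]
listed in~\cite[Table~2]{R1}. This numbering of the fibers serves for all primes
except $3$ and $7$, and the other two choices of the first fiber serve for
those.

For $K=3$, a prime which divides one of the $p_j$, the listed values give
\[
\sum_{n=0}^5\lambda_n(\zeta-1)^n=1-27\big(506261+171185(\zeta-1)\big).
\]
Since $W(X;3)=1$ and $(\zeta-1)^6=-27$, this agrees with~(\ref{conv}).

\section{Discussion}
\label{s5}

The proof also covers the odd prime powers considered in~\cite{LR}. Let $K$ be a
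power of an odd prime $\ell\nmid H$, read $\leg H$ as a Jacobi symbol, and
evaluate series in $\Z_\ell[\zeta]$. Powers of $\zeta-1$ still tend to zero,
$\{x_0\}\ne0$ for $x_0\ne0$, the matrix $B$ is diagonalizable modulo $K$, and
both~(\ref{sym}) and the relation $G_b=\leg bG_1\neq0$ for $\ell\nmid b$ remain
true. The lemmas of Section~\ref{s2} therefore give~(\ref{key}) with the same
$c$ and $\Phi$, and~(\ref{conv}) follows.

The series $\hat f$ is a formal Gaussian integral, but nothing about asymptotics
enters its construction. The identification of the Ohtsuki series with the
trivial connection contribution~\cite{R0} is neither used nor reproved here. Nor
do we obtain Conjecture~\ref{cR} for an arbitrary RHS. Lemma~\ref{l3} holds for
any nonsingular linking matrix, but Lemmas~\ref{l1} and~\ref{l2} depend on the
shape of the link. For Lawrence's conjecture in general we refer
to~\cite{R3,Ha2,Le}.

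\end{document}
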